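# A short proof that multiple divisor sums form a bifiltered differential algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmann and Kühn proved that the generating functions of multiple divisor sums span an algebra, filtered by weight and length, on which $q\,\frac{d}{dq}$ raises the weight by at most 2 and the length by at most 1. We give a one-page proof from the definitions. The statement about the derivative reduces to the Leibniz rule for a finite product of factors $q^n/(1-q^n)$. We also give a short proof of their application to multiple zeta values.

## 1. The theorem and its known proofs

Let $s=(s_1,\dots,s_r)$ be a tuple of positive integers. It has *length* $r$ and *weight* $|s|=s_1+\dots+s_r$. Its *bracket* is

$$
[s]=\sum_{\substack{u_1>\dots>u_r>0\\ v_1,\dots,v_r>0}}\ \prod_{i=1}^r\frac{v_i^{s_i-1}}{(s_i-1)!}\,q^{u_iv_i}\ \in\mathbb Q[[q]],\qquad [\emptyset]=1 .
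$$

Let $\mathcal{MD}$ be the $\mathbb Q$-span of all brackets. Let $F_{k,l}$ be the span of those of weight at most $k$ and length at most $l$. Put $\mathrm d=q\,\frac{d}{dq}$.

**Main Theorem** (Bachmann–Kühn [1, Theorems 1.3 and 1.7]). *The space $\mathcal{MD}$ is a bifiltered algebra with derivation $\mathrm d$. More precisely,*

$$
\text{(a)}\quad F_{k,l}\cdot F_{k',l'}\subseteq F_{k+k',\,l+l'},
\qquad\qquad
\text{(b)}\quad \mathrm dF_{k,l}\subseteq F_{k+2,\,l+1}.
$$

### Previous proofs

In [1], part (a) is deduced from a Bernoulli-number formula for products of polylogarithms and from the theory of quasi-shuffle algebras. Bachmann and Kühn later observed that closure under products is immediate after a change of spanning set [2, §2]. That is the simplest argument I know for (a), and I use it below.

The difficulty lies in (b), for which there are three approaches.

1. **Generating series.** The proof in [1, §3] collects the brackets of length $l$ in a series $T(Y_1,\dots,Y_l)$. It splits the sum defining $T(X)\,T(Y_1,\dots,Y_l)$ into $2l+1$ regions and rewrites these as shifted copies of $T$ plus a remainder. It then differentiates at $X=0$, identifies the derivative of the remainder with $\mathrm dT$, and compares coefficients. This is the simplest previous proof I know, and it is still the one given in Bachmann's 2026 notes [3, §6.3.1].

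2. **Double shuffle structure.** One passes to doubly indexed objects, for which conjugation of partitions gives a second product formula [4, 5]. For formal multiple Eisenstein series, Bachmann, van Ittersum and Matthes express the derivative as the difference of the stuffle and shuffle products with the generator of weight two [6].

3. **Reduction of all bi-brackets.** Hirose, Maesaka and Watanabe proved that every bi-bracket is a combination of brackets [7], and van Ittersum added weight and length bounds [8, Theorem 1.5]. These much stronger results imply (b), even over $\mathbb Z$. They rest on a recursion indexed by partial domino tilings.

### What is new

The contribution is a direct proof of (b). We differentiate each summand of a suitable spanning series and apply the one-line identity (3) below. Both filtration bounds are then read off from the degrees of two polynomials. This removes the generating series, the decomposition into regions, the remainder term and the coefficient extraction. No bi-brackets or second product are needed. The resulting derivative formula is equivalent to the one in [1]; it is the derivation that is new.

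The two spanning sets we use are known. The first is the Schlesinger–Zudilin model (see [2, §2]). The second comes from conjugation of partitions ([1, Lemma 3.1], [4, 5]), written with polynomials as in [8, 9]. We prove what we need about both, so Section 2 relies on no outside result.

Sections 3 and 4 are complements and are not needed for the Main Theorem.

## 2. Proof of the Main Theorem

Put

$$
x_n=\frac{q^n}{1-q^n}=\sum_{m>0}q^{mn}.
$$

Since $q^n$ divides $x_n$, all sums in this section converge $q$-adically. They may therefore be rearranged and differentiated term by term. For a tuple $s$ of length $r$ and a rational polynomial $P$ in $r$ variables, define

$$
M(s)=\sum_{u_1>\dots>u_r>0}x_{u_1}^{s_1}\cdots x_{u_r}^{s_r},
\qquad
\langle P\rangle_r=\sum_{0<n_1<\dots<n_r}P(n_1,\dots,n_r)\,x_{n_1}\cdots x_{n_r}.
$$

For $r=0$ these are $1$ and the constant $P$.

**Lemma.** *Each of the following families spans $F_{k,l}$:*

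1. *the series $M(s)$ with $s$ of weight at most $k$ and length at most $l$;*
2. *the series $\langle P\rangle_r$ with $r\le l$ and $r+\deg P\le k$.*

*Proof.* By definition, $F_{k,l}$ is spanned by the sums

$$
S(p)=\sum_{\substack{u_1>\dots>u_r>0\\ v_1,\dots,v_r>0}}p(v_1,\dots,v_r)\,q^{u_1v_1+\dots+u_rv_r},
$$

where $r\le l$ and $p$ is a polynomial of degree at most $k-r$. We sum in the two possible orders.

*Sum over $v$ first.* The binomial series $\sum_{v>0}\binom{v-1}{a-1}q^{uv}=x_u^{a}$ gives

$$
S\Big(\prod_i\binom{v_i-1}{s_i-1}\Big)=M(s). \tag{1}
$$

The polynomial in (1) is $\prod_i v_i^{s_i-1}/(s_i-1)!$ plus terms of lower degree. So those with $|s|\le k$ form a basis of the polynomials of degree at most $k-r$.

*Sum over $u$ first.* Put $n_i=v_1+\dots+v_i$ and $m_i=u_i-u_{i+1}$, with $u_{r+1}=0$. Then $\sum u_iv_i=\sum m_in_i$. The range of summation becomes $0<n_1<\dots<n_r$ and $m_1,\dots,m_r>0$. Summing over the $m_i$ gives

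$$
S(p)=\big\langle\, p(n_1,\,n_2-n_1,\,\dots,\,n_r-n_{r-1})\,\big\rangle_r. \tag{2}
$$

This substitution is linear and invertible, so it is a degree-preserving bijection on polynomials. ∎

**Proof of (a).** Let $s$ and $s'$ have lengths $r$ and $r'$. Multiply out $M(s)M(s')$, and group the terms by the relative order of the $r+r'$ summation indices, allowing ties. There are finitely many groups. Since $x_u^ax_u^b=x_u^{a+b}$, each group sums to a single $M(t)$, where $t$ has weight $|s|+|s'|$ and length at most $r+r'$. Now apply part 1 of the Lemma. ∎

**Proof of (b).** For a set $A=\{n_1<\dots<n_r\}$ of positive integers, write $x_A=\prod_{n\in A}x_n$ and $P(A)=P(n_1,\dots,n_r)$. Thus $\langle P\rangle_r=\sum_{\#A=r}P(A)\,x_A$.

We have $\mathrm dx_n=x_n(n+nx_n)$ and $\sum_{n>0}nx_n=[2]$. The Leibniz rule therefore gives

$$
\boxed{\ \mathrm dx_A=x_A\sum_{n\in A}(n+nx_n)=\Big([2]+\sum_{n\in A}n\Big)x_A-\sum_{n\notin A}n\,x_{A\cup\{n\}}.\ } \tag{3}
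$$

Multiply by $P(A)$ and sum over all $A$ of size $r$. In the last term, a set $B$ of size $r+1$ occurs with total coefficient $\sum_{n\in B}n\,P(B\setminus\{n\})$. Hence

$$
\mathrm d\langle P\rangle_r=[2]\,\langle P\rangle_r+\big\langle (n_1+\dots+n_r)P\big\rangle_r-\Big\langle\sum_{j=1}^{r+1}n_j\,P(n_1,\dots,\widehat{n_j},\dots,n_{r+1})\Big\rangle_{r+1}, \tag{4}
$$

where the hat marks an omitted variable.

Suppose $r\le l$ and $r+\deg P\le k$. The first term on the right lies in $F_{k+2,l+1}$ by (a). The polynomials in the other two terms have degree at most $\deg P+1$. By part 2 of the Lemma, these terms lie in $F_{k+1,l}$ and $F_{k+2,l+1}$ respectively. Since such $\langle P\rangle_r$ span $F_{k,l}$, this proves (b). ∎

The Main Theorem is now proved in full.

## 3. An example and two by-products

**Example.** Take $r=1$ in (4), first with $P=1$ and then with $P=n_1$. Substituting $n_1=v_1$ and $n_2=v_1+v_2$ gives

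$$
\mathrm d[1]=[2][1]+[2]-2[2,1]-[1,2],
\qquad
\mathrm d[2]=[2]^2+2[3]-4[3,1]-2[2,2].
$$

The products are $[2][1]=[1,2]+[2,1]+[3]-\frac12[2]$ and $[2]^2=2[2,2]+[4]-\frac16[2]$. We recover two formulas of [1, Example 1.9]:

$$
\mathrm d[1]=[3]+\tfrac12[2]-[2,1],
\qquad
\mathrm d[2]=[4]+2[3]-\tfrac16[2]-4[3,1].
$$

**Integrality.** The Main Theorem remains true if $F_{k,l}$ is replaced by the $\mathbb Z$-span of the $M(s)$ of weight at most $k$ and length at most $l$. Indeed, by Newton's interpolation formula, the polynomials in (1) form a $\mathbb Z$-basis of the integer-valued polynomials of degree at most $k-r$. The substitution in (2), its inverse, and both polynomial operations in (4) preserve integer-valuedness. Finally $[2]=M(1)+M(2)$, so the proof applies unchanged.

**Admissible brackets** ([1, Theorem 2.13 and Proposition 3.14]). Let $q\mathcal{MZ}$ be the span of $1$ and the brackets with $s_1\ge2$. Equivalently, it is the span of $1$ and the $S(p)$ with $v_1\mid p$. It is closed under products and under $\mathrm d$.

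For products, note that $\sum_{v>0}\binom va q^{uv}=x_u^a(1+x_u)$ for $a\ge1$. So $q\mathcal{MZ}$ is spanned by $1$ and the sums

$$
\sum_{u_1>\dots>u_r>0}\varphi_1(x_{u_1})\cdots\varphi_r(x_{u_r}),
\qquad \varphi_i\in x\mathbb Q[x],\quad \varphi_1(-1)=0 .
$$

In a product of two such sums, the polynomial attached to the largest index still vanishes at $-1$.

For $\mathrm d$, note that under (2) the condition $v_1\mid p$ becomes $n_1\mid P$. Both new polynomials in (4) inherit this divisibility, and $[2]\in q\mathcal{MZ}$.

## 4. The application to multiple zeta values

Write $F_k=F_{k,k}$, with $F_k=0$ for $k<0$. Let $F_k^{\rm adm}$ be the span of $1$ and the brackets of weight at most $k$ with $s_1\ge2$. Following [1], put

$$
Z_j(g)=\lim_{q\to1^-}(1-q)^jg(q)\qquad(g\in F_j^{\rm adm}),
$$

and define $Z_k^{\rm alg}:F_k\to\mathbb R[T]$ by

$$
f=\sum_{j=0}^k g_j\,[1]^{k-j}\quad(g_j\in F_j^{\rm adm})
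\qquad\longmapsto\qquad
Z_k^{\rm alg}(f)=\sum_{j=0}^kZ_j(g_j)\,T^{k-j}. \tag{5}
$$

Elements of the kernel give relations between the multiple zeta values $\zeta(s)=\sum_{u_1>\dots>u_r>0}u_1^{-s_1}\cdots u_r^{-s_r}$.

**Theorem.** *The map $Z_k^{\rm alg}$ is well defined, and*

$$
\ker Z_k^{\rm alg}=\{f\in F_k:\ (1-q)^kf(q)\to0\text{ as }q\to1^-\}. \tag{6}
$$

*In particular, the kernel contains $F_{k-1}$, $\mathrm dF_{k-2}$, and every cusp form for $\mathrm{SL}_2(\mathbb Z)$ that lies in $F_k$. This includes all cusp forms of weight $k$ with rational coefficients.*

The last two sentences are [1, Theorem 1.13]. The inclusion $\supseteq$ in (6) is the implication expected in [1, Remark 7.5]. The proof adapts the standard regularization of multiple harmonic sums [10, 11]. It does not use the algebraic independence of $[1]$ over $q\mathcal{MZ}$, on which the definition in [1] relies.

*Proof.* **Step 1: expansions (5) exist.** It suffices to show that $V=F_k^{\rm adm}+[1]F_{k-1}$ equals $F_k$. This is clear for $k=0$. For $k\ge1$, induction on $k$ gives $F_{k-1}\subseteq V$. By (1),

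$$
M(s)-[s]\in F_{|s|-1}. \tag{7}
$$

We show that $M(s)\in V$ for $|s|=k$ by induction on the number $m$ of leading ones in $s$. The case $m=0$ follows from (7).

If $m\ge1$, write $s=(1,s')$. As in the proof of (a), the element $[1]M(s')=M(1)M(s')$ of $V$ is a sum of terms $M(t)$. There is one term for each way of inserting an entry $1$ into $s'$, and one for each way of increasing an entry of $s'$ by $1$. Exactly $m$ of these operations give $s$. All the others give tuples with fewer than $m$ leading ones. Hence $mM(s)\in V$.

**Step 2: estimates.** Let $0<q<1$ and $h=1-q$. All asymptotic statements refer to $h\to0$. We have $hx_n=1/(q^{-1}+\dots+q^{-n})$. Bounding the denominator above termwise and below by the AM–GM inequality gives

$$
\frac{q^n}{n}\le hx_n\le\frac{q^{n/2}}{n}. \tag{8}
$$

Put $L=h\,[1]$. Summing (8) over $n$ and using $1-\sqrt q\ge h/2$, we get

$$
\log(1/h)\le L\le\log(2/h).
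$$

Since $0\le M(s)\le[1]^{|s|}$, it follows that

$$
f=O(h^{-j-\varepsilon})\qquad\text{for all } f\in F_j\text{ and }\varepsilon>0. \tag{9}
$$

Now let $s$ have weight $j$ and length $r$, with $s_1\ge2$. By (8), each term of $h^jM(s)$ lies between $q^{ju_1}$ and $1$ times the corresponding term of $\zeta(s)$. Also $1-q^{ju_1}\le\min(1,ju_1h)\le(ju_1h)^{1/2}$. Therefore

$$
0\le\zeta(s)-h^jM(s)\le(jh)^{1/2}\sum_{u\ge1}\frac{(1+\log u)^{r-1}}{u^{3/2}}=O(h^{1/2}).
$$

Together with (7) and (9), this shows that $Z_j([s])=\zeta(s)$. It also shows that $Z_j(g)$ exists for every $g\in F_j^{\rm adm}$, with $h^jg=Z_j(g)+O(h^{1/2})$.

Every expansion (5) of $f$ therefore satisfies

$$
h^kf=\sum_{j=0}^k(h^jg_j)\,L^{k-j}=\sum_{j=0}^kZ_j(g_j)\,L^{k-j}+o(1).
$$

Since $L\to\infty$, a polynomial $R$ satisfies $R(L)\to0$ only if $R=0$. So $Z_k^{\rm alg}(f)$ is independent of the expansion, and (6) holds.

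**Step 3: elements of the kernel.** By (9), the kernel contains $F_{k-1}$.

Next let $f=\sum a_nq^n$ be a bracket of weight at most $k-2$. Then $a_n\ge0$, and $\mathrm df\in F_k$ by the Main Theorem. With $\rho=\sqrt q$ we have $n\rho^n\le1/(1-\rho)\le2/h$. Hence, by (9),

$$
0\le(\mathrm df)(q)=\sum_n a_n\,(n\rho^n)\,\rho^n\le\frac2h\,f(\rho)=O(h^{1-k-\varepsilon}).
$$

Thus $\mathrm df$ lies in the kernel.

Finally, let $f\in F_k$ be a cusp form of weight $w$, viewed as a function of $q$. Modularity gives

$$
|f(e^{-2\pi y})|=y^{-w}\,|f(e^{-2\pi/y})|=O(y^{-w}e^{-2\pi/y})\longrightarrow0\qquad(y\to0^+),
$$

so $f$ lies in the kernel. Every modular form of weight $k$ with rational coefficients is a rational linear combination of the monomials $E_4^aE_6^b$ with $4a+6b=k$ [12, Ch. VII]. Since $E_4=1+1440[4]$ and $E_6=1-60480[6]$, all such forms lie in $F_k$ by (a). ∎
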